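\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{The size of Markov moves for simple graphs\\ with fixed degree-color sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color $n$ vertices with $k$ colors, and consider the simple graphs with prescribed degrees and a prescribed number of edges between each pair of colors. Almendra-Hern\'andez, De Loera and Petrovi\'c asked whether these spaces of graphs can be connected by moves whose 1-norm is bounded in terms of $k$ alone. This is known to hold for $k\le 2$. We show that it fails for every $k\ge3$, and we determine the exact order of growth: moves of 1-norm $\Theta_k(n^{\alpha_k})$, where $\alpha_k=2-2^{1-\binom k2}$, are both necessary and sufficient. For three colors the order is $n^{7/4}$.
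\end{abstract}

\section{Introduction}

We identify a loopless multigraph on $[n]=\{1,\dots,n\}$ with its vector of edge multiplicities in $\N^{\binom n2}$, so that simple graphs are the $0/1$ vectors. Fix a coloring $z:[n]\to[k]$. The \emph{degree-color sequence} $(d;c)$ of a graph lists the degrees $d_u$ and, for $i\le j$, the number $c(i,j)$ of edges between colors $i$ and $j$. It is a linear function of the graph, with matrix $DC_{n,z}$, and it is the sufficient statistic of the degree-corrected blockmodel known as the $\beta$-SBM. Exact tests for this model sample graphs with the observed sequence by means of a Markov chain \cite{DS,Karwa}. One therefore needs a set of moves that makes the chain irreducible.

\begin{defn}
A \emph{simple fiber} is the set of all simple graphs with a given degree-color sequence. A \emph{move} is an element of $\ker_\Z DC_{n,z}$. A set of moves is a \emph{simple-graph Markov basis} if any two graphs in a simple fiber are joined, inside that fiber, by steps that add or subtract one of the moves. We write $\mu(n,z)$ for the least $m$ such that the moves of 1-norm at most $m$ form a simple-graph Markov basis. We write $\mu_k(n)$ for the maximum of $\mu(n,z)$ over all $k$-colorings of $[n]$.
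\end{defn}

Almendra-Hern\'andez, De Loera and Petrovi\'c \cite{ADP} proved that switches, the moves of 1-norm 4, connect all \emph{multigraphs} with a given degree-color sequence. They also proved that no absolute constant bounds $\mu(n,z)$. Their examples have $n=2k$ vertices and need a move of 1-norm linear in $k$. This led them to ask whether $\sup_n\mu_k(n)$ is finite for each fixed $k$ \cite[Question 1]{ADP}.

For $k=1$ the supremum is 4, by the classical work of Havel and Hakimi \cite{Havel,Hakimi}. For $k=2$ the value 8 is proposed in \cite[Conjecture 1]{ADP}. That value follows from earlier work of Erd\H{o}s, Hartke, van Iersel and Mikl\'os on partition adjacency matrices: they show that swaps and double swaps suffice for two classes \cite[Theorem 3.4]{EHIM}, and an example in \cite{ADP} needs 1-norm 8. The paper \cite{EHIM} also treats color sequences whose support has at most one cycle. For $k\ge3$ I know of no earlier unbounded lower bound, and of no general upper bound of smaller order than the trivial $\binom n2$. For background on $0/1$ fibers see \cite{HT}, and for large Markov bases in other models see \cite{DO}.

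We settle the question, with matching bounds, for every $k\ge3$. Throughout, let
\[
r=\binom k2,\qquad \rho=r-1,\qquad \alpha_k=2-2^{-\rho}.
\]
Implied constants depend only on $k$.

\begin{thm}\label{thm:lower}
Let $k\ge3$, and let $m$ be sufficiently large in terms of $k$. If every color class of $z$ has at least $m$ vertices, then some simple fiber consists of exactly two graphs $G,G'$, and $\|G-G'\|_1=\Omega(m^{\alpha_k})$.
\end{thm}

Every simple-graph Markov basis must contain $G-G'$ or its negative. The next theorem shows that moves of larger order are never needed.

\begin{thm}\label{thm:upper}
Let $k\ge3$. For every $k$-coloring $z$ of $[n]$ we have $\mu(n,z)=O(n^{\alpha_k})$.
\end{thm}

\begin{corollary}
For every fixed $k\ge3$,
\[
\mu_k(n)=\Theta\Big(n^{\,2-2^{1-\binom k2}}\Big),
\]
and every coloring with classes of linear size attains this order. In particular, $\sup_n\mu_k(n)$ is finite if and only if $k\le2$.
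\end{corollary}

Thus $\mu_3(n)=\Theta(n^{7/4})$ and $\mu_4(n)=\Theta(n^{63/32})$.

The number $r$ arises as follows. Number the pairs $(i,j)$ with $2\le i\le j\le k$ as $(i_s,j_s)$, $s\in[r]$. For $\gamma\in\Z^{\binom n2}$, let $\bar c(\gamma)\in\Z^r$ be the part of its color sequence indexed by these pairs. The degrees in color class $i$ add up to $2c(i,i)+\sum_{j\ne i}c(i,j)$. Hence \emph{two graphs with the same degrees have the same color sequence if and only if they have the same $\bar c$.}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} by blowing up long induced cycles in a voltage cover of $K_{k,k}$. Section~\ref{sec:split} develops tools for splitting a move, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. The upper bound relies on two published results: a girth bound for Eulerian digraphs \cite{HMSSY} and the density theorem for semi-algebraic hypergraphs \cite{FGLNP,FPS}. It also borrows several familiar ideas. These are the exchange argument of \cite{Havel,Hakimi}, cycle popping \cite{PW}, absorption, same-type transversals \cite{BV}, and the pigeonhole argument on partial sums used in Steinitz-type bounds such as \cite{EW}.

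\section{Large indispensable moves}\label{sec:lower}

Choose distinct primes $p_1,\dots,p_r\ge5$ and put $\omega_s=\prod_{s'\ne s}p_{s'}$. Reducing modulo each prime shows that, for $y\in\Z^r$,
\begin{equation}\label{eq:rel}
\sum_s\omega_sy_s=0\iff y=(p_sx_s)_{s\in[r]}\ \text{ for some }x\in\Z^r\text{ with }\sum_sx_s=0.
\end{equation}
Define a symmetric function on pairs of colors by $\omega(i_s,j_s)=\omega_s$ and $\omega(1,j)=0$.

The \emph{slot graph} has vertices $(i,\pm,h)$, called \emph{slots}, with color $i\in[k]$ and \emph{level} $h\in\Z$. Its edges join $(i,+,h)$ to $(j,-,h+\omega(i,j))$. The slots on one level induce a tree, namely a double star with centers $(1,+,h)$ and $(1,-,h)$.

When we traverse a cycle of the slot graph, we call an edge \emph{positive} if it is traversed from $+$ to $-$, and \emph{negative} otherwise. The signs alternate. The \emph{color vector} of the cycle is the signed count, in $\Z^r$, of its edges with colors $(i_s,j_s)$.

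\begin{lemma}\label{lem:hex}
Let $s_1,s_2,s_3\in[r]$ be distinct. Let $\xi_1,\dots,\xi_6$ be integers with sum zero such that $\xi_l\xi_{l+1}\ge0$ for all $l$ modulo $6$. Then the slot graph has an induced cycle of length $\Theta(1+\sum_l|\xi_l|)$ with color vector
\[
v=\sum_{l=1}^3(\xi_l+\xi_{l+3})\,p_{s_l}e_{s_l}.
\]
\end{lemma}

\begin{proof}
Walk in $\Z^r$ from the origin along six straight sides with directions $e_{s_1},e_{s_2},e_{s_3},e_{s_1},e_{s_2},e_{s_3}$. Side $l$ has signed length $p\xi_l+2$ if $l\le3$ and $p\xi_l-2$ if $l\ge4$, where $p$ is the prime of its direction. Each side has at least two unit steps, and the walk ends at $v$. Give $y\in\Z^r$ the level $\sum_s\omega_sy_s$. By \eqref{eq:rel}, the levels visited form a closed walk in $\Z$.

\emph{Claim. If the levels of two positions differ by $0$ or by some $\pm\omega_s$, then the positions are equal or cyclically consecutive.}

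By \eqref{eq:rel}, the difference of the positions is $y=\zeta+(p_sx_s)_s$, where $\zeta$ is zero or a signed unit vector and $\sum x_s=0$. Reduce the coordinates $s_1,s_2,s_3$ modulo their primes. The six sides then lie on
\[
(*,0,0),\quad(2,*,0),\quad(2,2,*),\quad(*,2,2),\quad(0,*,2),\quad(0,0,*).
\]
Two nonconsecutive sides differ by 2 in a coordinate that is constant on both. Since $2\not\equiv0,\pm1$ modulo any $p_s$, our positions lie in the union of two consecutive sides $l,l+1$, and we may measure $y$ forward along these sides. Then $x$ vanishes outside their two directions. In the direction of side $l$, the entry of $x$ is zero if $\xi_l=0$, and otherwise it is zero or has the sign of $\xi_l$. The same holds for side $l+1$. As $\xi_l\xi_{l+1}\ge0$ and $\sum x_s=0$, we get $x=0$. So $y=\zeta$, which proves the claim.

For each step between levels $h$ and $h+\omega_s$, take the edge from $(i_s,+,h)$ to $(j_s,-,h+\omega_s)$. On each visited level, join the two endpoints so obtained by the path in the double star. This gives a cycle of the stated length. Upward steps are positive and downward steps are negative, so its color vector is $v$.

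There is no chord within a level, because each level induces a tree. By the claim, any other chord joins the two levels $h,h+\omega_s$ of a step. It must then join $(j_s,+,h)$ to $(i_s,-,h+\omega_s)$, with $i_s\ne j_s$. One of these two levels is interior to a side of direction $e_s$. On that level the cycle uses only $(j_s,-),(1,+),(1,-),(i_s,+)$, so an endpoint of the chord is missing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t$ be a positive integer. For $0\le j\le\rho$ put
\[
L_j=t^{2^{\rho-j}},\qquad q_j=L_0/L_j,
\]
so that $q_0=1$ and $q_{j+1}^2=L_jq_j^2$. The vectors $f_j=p_je_j-p_{j+1}e_{j+1}$, $1\le j\le\rho$, are linearly independent. Since $r\ge3$, Lemma~\ref{lem:hex} gives induced cycles $W_0,\dots,W_\rho$ with the following data.
\[
\begin{array}{c|c|c|c}
j&(s_1,s_2,s_3)&(\xi_1,\dots,\xi_6)&\text{color vector }v_j\\ \hline
0&(1,2,3)&(L_0,0,0,0,-L_0,0)&L_0f_1\\
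0<j<\rho&(j,j+1,j+2)&(-1,0,-L_j,0,L_j+1,0)&-f_j+L_jf_{j+1}\\
\rho&(r,1,r-1)&(L_\rho+1,0,-1,-L_\rho,0,0)&-f_\rho
\end{array}
\]
The cycle $W_j$ has length $\Theta(L_j)$, and
\begin{equation}\label{eq:chain}
\sum_j\theta_jv_j=0\iff\theta_j=\theta_0q_j^2\ \text{ for all }j.
\end{equation}
Translate the levels so that different cycles are disjoint and have no edges between them. Place $q_j$ vertices in each slot of $W_j$, with the color of that slot. This uses $O(L_0)$ vertices in total. Each edge of $W_j$ becomes a \emph{block} of $q_j^2$ vertex pairs.

Give a vertex $u$ in slot $(i,\pm,h)$ the weight $w_u=\pm(h_0+h)$, where $h_0$ is large. Give a pair $uv$ the weight
\[
w(uv)=w_u+w_v+\omega(z(u),z(v)).
\]
Pairs of $+$ vertices have positive weight, and pairs of $-$ vertices have negative weight. A mixed pair has weight zero exactly when its slots are adjacent, that is, when it lies in a block.

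Let $G$ consist of all pairs of positive weight and all blocks of negative edges. Let $G'$ consist of all pairs of positive weight and all blocks of positive edges. The two graphs have the same degrees, and $\bar c(G'-G)=\sum q_j^2v_j=0$. So they lie in the same simple fiber.

Let $H$ be any graph in this fiber. The total weight of a graph is determined by its degree-color sequence, and $G$ has the maximum weight among all simple graphs. Hence $H$ agrees with $G$ outside the blocks. Summing degrees over a slot of $W_j$, we see that $H$ has $q_j^2$ edges in any two consecutive blocks together. So there is an integer $\theta_j\in[0,q_j^2]$ such that $H$ has $\theta_j$ edges in each positive block of $W_j$ and $q_j^2-\theta_j$ edges in each negative block. Now $0=\bar c(H-G)=\sum\theta_jv_j$ and $\theta_0\in\{0,1\}$. By \eqref{eq:chain}, $H=G$ or $H=G'$.

The blocks of $W_\rho$ alone give
\[
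\|G-G'\|_1=\Omega(q_\rho^2L_\rho)=\Omega(L_0^2/L_\rho)=\Omega(L_0^{\alpha_k}).
\]
Finally, take the largest $t$ for which the construction has at most $m$ vertices, so that $L_0=\Omega(m)$. Embed it in $[n]$, respecting colors, and give all other vertices degree zero.
\end{proof}

\begin{example}
For $k=3$ there are three cycles, with lengths of order $t^4,t^2,t$ and with blocks of $1,t^4,t^6$ pairs. Each uses $\Theta(t^4)$ vertices. Flipping the first cycle forces us to flip every block of the second. This in turn forces every block of the third, which changes $\Theta(t^7)$ pairs.
\end{example}

\begin{rmk}
The same lower bound holds for multigraphs with at most $q$ parallel edges, for any $q\ge1$. Apply the argument above to the fiber of $qG$: any other element has $\theta_0\ge1$, and so lies at distance $\Omega(m^{\alpha_k})$ from $qG$. Thus, for $k\ge3$, the connectivity theorem of \cite{ADP} for multigraphs fails under every fixed cap on multiplicities.
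\end{rmk}

\section{Splitting a move}\label{sec:split}

Fix $G,G'$ in one simple fiber with degree sequence $d$, and let $M=\|G-G'\|_1$. We look for a graph in the fiber that is closer than $M$ to both.

Call the edges of $G'\setminus G$ positive and those of $G\setminus G'$ negative. They decompose into closed alternating trails, and we orient each trail. Define a digraph $\cD$ on the $2n$ \emph{nodes} $(u,\pm)$ as follows. A positive edge $u\to v$ gives the arc $(u,+)\to(v,-)$, and a negative edge $u\to v$ gives the arc $(u,-)\to(v,+)$. Then $\cD$ is a simple digraph with $M$ arcs, and every node has equal in- and out-degree. Its cycles have between $4$ and $2n$ arcs.

The node $(u,\pm)$ has \emph{type} $(z(u),\pm)$ and \emph{height} $\pm d_u$. There are $2k$ types. For a set $x$ of arcs, let $G_x$ be obtained from $G$ by flipping the corresponding pairs. The \emph{voltage} and the \emph{boundary} of $x$ are
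\[
v(x)=\bar c(G_x-G)\in\Z^r,\qquad \partial x=\sum_{(p\to p')\in x}(\delta_p-\delta_{p'}),
\]
where $\delta_p$ is the unit vector of the node $p$. Voltage is additive, and the voltage of an arc is zero or a signed unit vector. The set of all arcs has zero voltage and zero boundary. The degree of $u$ in $G_x$ is $d_u+\partial x(u,+)-\partial x(u,-)$.

\begin{defn}
A set $x$ is \emph{descending with $q$ defects} if $\partial x$ is a sum of $q$ terms $\delta_p-\delta_{p'}$, in each of which $p$ and $p'$ have the same type and $p$ is at least as high as $p'$. Reversing the height condition defines \emph{ascending}. A \emph{splitting set} is a descending or ascending set $x$ with $q$ defects, for some $q\ge0$, such that $v(x)=0$ and $2q<|x|<M-2q$.
\end{defn}

A path whose ends have the same type is descending or ascending, with one defect. Defects add under disjoint unions of descending sets, and likewise for ascending sets.

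\begin{lemma}\label{lem:repair}
If there is a splitting set, then the fiber contains a graph $H$ with $\|H-G\|_1<M$ and $\|H-G'\|_1<M$.
\end{lemma}

\begin{proof}
Passing to the complement if necessary, assume that the splitting set $x$ is descending. The degree sequence of $G_x$ is then $d$ plus $q$ terms $e_u-e_v$ with $z(u)=z(v)$ and $d_u\ge d_v$. Merge terms that share a vertex with opposite signs, and drop zero terms.

For each remaining term, the current degree of $u$ exceeds that of $v$ by at least two. So $u$ has a neighbor $w\ne v$ that is not adjacent to $v$. Replace $uw$ by $vw$. This removes the term, and it preserves both simplicity and the color sequence. After at most $q$ replacements we reach a graph $H$ with degree sequence $d$ and $\bar c(H)=\bar c(G)$. It satisfies $\|H-G\|_1\le|x|+2q$ and $\|H-G'\|_1\le M-|x|+2q$.
\end{proof}

Decompose $\cD$ by repeatedly removing a shortest directed cycle. List the cycles in reverse order of removal as $C_1,\dots,C_N$, with lengths $\ell_1\ge\dots\ge\ell_N$ and voltages $v_1,\dots,v_N$. Then $\sum v_i=0$. A \emph{segment} is a set of consecutive arcs of one $C_i$, possibly all of them. Put $A=7n$.

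\begin{lemma}\label{lem:tail}
For all $w\in[0,1]^N$ we have $\sum_iw_i\ell_i\le A\sqrt{\sum_iw_i}$. In particular, $N\ge(M/A)^2$.
\end{lemma}

\begin{proof}
A simple digraph with $n'$ nodes, $m'>0$ arcs, and equal in- and out-degree at each node has a directed cycle of length at most $6n'^2/m'$ \cite[Corollary 1.3]{HMSSY}. With $M_t=\ell_1+\dots+\ell_t$, this gives $\ell_t\le24n^2/M_t$. Hence $M_t^2-M_{t-1}^2\le48n^2$, and $M_t\le A\sqrt t$. The weighted form follows because the $\ell_i$ are nonincreasing and the square root is concave.
\end{proof}

The next lemma lets us flip a cycle a few arcs at a time.

\begin{lemma}\label{lem:states}
Each cycle $C_i$ has a chain of subsets $\emptyset=x_0\subset x_1\subset\dots\subset x_m=C_i$ with $|x_{l+1}\setminus x_l|\le2k$, in which every $x_l$ is a disjoint union of at most $2k$ segments and is descending with at most $2k$ defects.
\end{lemma}

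\begin{proof}
Given $x\subset C_i$, call a node \emph{live} if it meets an arc of $C_i\setminus x$. We maintain the following invariant: on the nodes of each type, $\partial x$ is either $0$ or $\delta_p-\delta_{p'}$, where $p\neq p'$ and $p$ is at least as high as every live node of that type. Since $p'$ is live, the invariant implies the required properties of $x$.

Suppose $x\ne C_i$. For each type that has a live node, select one unused arc. If the type has a defect $\delta_p-\delta_{p'}$, select the arc leaving $p'$. Otherwise select the arc leaving its highest live node. The head of a selected arc is live, so its type has a selected arc too. Some of the selected arcs therefore form a directed cycle on the set of types. Add these arcs to $x$; there are at most $2k$ of them.

On each type met by this cycle, the boundary becomes $\delta_p-\delta_g$. Here $g$ is the head of an added arc, and $p$ is either the old node $p$ or the previously highest live node. So the invariant persists.
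\end{proof}

We call the sets $x_l$ the \emph{states} of $C_i$, and the vectors $v(x_{l+1}\setminus x_l)$ its \emph{steps}. All steps lie in the finite set $\cU=\{u\in\Z^r:\|u\|_1\le2k\}$. The complements $C_i\setminus x_l$ form a chain of ascending sets with the same steps.

\begin{prop}\label{prop:absorb}
There are constants $\Lambda,I,q\ge1$, depending only on $k$, with the following property. Let $\|\cdot\|$ be a norm on $\R^r$ with unit ball $K$, and let $\eta>0$. Let $\cT\subseteq[N]$ be such that $\|v(S)\|\le\eta$ for every segment $S$ of a cycle in $\cT$. Suppose that $Z=\sum_{i\in\cT}[0,v_i]$ contains a translate of $\Lambda\eta K$.

Then there is a sublattice $\Gamma\subseteq\Z^r$ of index at most $I$ such that every $y\in\Gamma$ with $y+\Lambda\eta K\subseteq Z$ is the voltage of a descending set, and also of an ascending set. Each of these sets uses only arcs of cycles in $\cT$, has at most $q$ defects, contains $q+1$ of these cycles, and is disjoint from $q+1$ others.
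\end{prop}

\begin{proof}
Choose an integer $Q=Q(k)$ such that, for every $\cU'\subseteq\cU$, each vector of 1-norm at most $2kr$ in the lattice generated by $\cU'$ is an integer combination of $\cU'$ with coefficients in $[-Q,Q]$. Put $q=2k(r+2Q|\cU|)$. The hypotheses force $|\cT|\ge\Lambda$, so for large $\Lambda$ there are enough cycles for the choices below.

While some step occurs in at least one but fewer than $2Q|\cU|$ of the remaining cycles of $\cT$, discard those cycles. This discards $O(1)$ cycles in total. Let $\cU'$ be the set of steps that still occur, and let $\Gamma$ be the lattice they generate. Every state of a remaining cycle has voltage in $\Gamma$, of norm at most $2k\eta$. We now construct the descending set. The ascending one is constructed in the same way from the complementary chains.

For each $u\in\cU'$, reserve $2Q$ cycles having the step $u$, using different cycles for different $u$. Put $Q$ of them in the state just before this step and $Q$ in the state just after it. By changing these states we can later add any multiple $-Qu,\dots,Qu$ to the voltage. Reserve $2q+2$ further cycles, half in the full state and half in the empty state.

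Let $y_0\in\Gamma$ be the total voltage of the reserved states. Let $\cT'$ be the set of cycles neither discarded nor reserved, and let $Z'=\sum_{i\in\cT'}[0,v_i]$. We have $\|y_0\|=O(\eta)$ and $Z\subseteq Z'+O(\eta)K$. For large $\Lambda$, the cancellation law for Minkowski sums of compact convex sets shows that $Z'$ has nonempty interior. So $\Gamma$ has rank $r$, and its index is bounded because $\cU$ is finite. The same law gives
\[
y'+3kr\eta K\subseteq Z',\qquad\text{where } y'=y-y_0.
\]

For $p\in Z'$, minimize a fixed generic linear function over $\{t\in[0,1]^{\cT'}:\sum t_iv_i=p\}$. The optimum $t(p)$ is unique and depends continuously on $p$. It is a vertex, so it has at most $r$ fractional coordinates. Let $P_i:[0,1]\to\R^r$ be the polygonal path from $0$ to $v_i$ through the voltages of the states of $C_i$, and put $\Phi(p)=\sum_iP_i(t_i(p))$. Then $\Phi$ is continuous and $\|\Phi(p)-p\|\le3kr\eta$. Brouwer's theorem, applied to $p\mapsto y'+p-\Phi(p)$ on $y'+3kr\eta K$, gives a point $p$ with $\Phi(p)=y'$.

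Round each of the at most $r$ fractional cycles back to the preceding state. The resulting error lies in $\Gamma$ and has 1-norm at most $2kr$, so the reserved cycles can correct it. At most $r+2Q|\cU|$ cycles end in a state that is neither empty nor full. Hence there are at most $q$ defects.
\end{proof}

\section{A matching upper bound}\label{sec:upper}

By Lemma~\ref{lem:repair} and induction on $M$, Theorem~\ref{thm:upper} follows once we find a splitting set whenever $M/n^{\alpha_k}$ is sufficiently large. We argue by contradiction. \emph{Throughout this section we assume that $M/n^{\alpha_k}$ is large and that there is no splitting set.} In particular, no nonempty proper subfamily of $v_1,\dots,v_N$ has sum zero, and each $v_i$ is nonzero.

Write $|\cdot|$ for the Euclidean norm, and let $K=\sum_i[-v_i,v_i]$. Choose a unit vector $\nu$ for which the functional $b=\langle\nu,\cdot\rangle$ minimizes
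\[
a=\sum_i|b(v_i)|.
\]
Then $K$ contains the Euclidean ball of radius $a$ and lies in the slab $|b|\le a$. Let $\pi$ be the orthogonal projection onto $\nu^\perp$, a space of dimension $\rho$.

If $a$ is much larger than $n$, Proposition~\ref{prop:absorb} applies directly. To handle thin $K$, we first extract a few groups of cycles that behave like single vectors. We use the following density theorem.

\begin{thm}[{\cite{FGLNP}; see \cite[Theorem 1.1]{FPS}}]\label{thm:density}
Let $\mathbb P_0,\dots,\mathbb P_s$ be finitely supported probability measures on $\R^{m}$. Let $E\subseteq(\R^m)^{s+1}$ be defined by a Boolean combination of at most $t$ polynomial inequalities of degree at most $t$, and suppose that $E$ has product measure at least $\ep_0>0$. Then there are sets $X_j$ with $\mathbb P_j(X_j)\ge\delta$ and $X_0\times\dots\times X_s\subseteq E$, where $\delta>0$ depends only on $s,m,t,\ep_0$.
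\end{thm}

The cited papers state this for uniform measures. The weighted form follows by approximating the weights and replacing each point by copies that differ in an unused extra coordinate.

\begin{lemma}\label{lem:same}
Suppose $N\ge4a$. Let $F$ be a list of at most $3r$ vectors in $\R^r$ that includes $\nu$ and the standard basis. There are disjoint sets $X_0,\dots,X_s\subseteq[N]$, with $1\le s\le\rho$, and weights $w_i\in(0,1]$ such that the quantities
\[
\sigma_j=\sum_{i\in X_j}w_iv_i,\qquad N_j=\sum_{i\in X_j}w_i
\]
satisfy $N_0=\Omega(N)$ and the following.
\begin{enumerate}
\item[(a)] The vectors $\pi\sigma_1,\dots,\pi\sigma_s$ are linearly independent, and $\pi\sigma_0+\dots+\pi\sigma_s=0$.
\item[(b)] For each $j$, let $y_j$ be a nontrivial nonnegative combination of the vectors $v_i$, $i\in X_j$. The sign of each $r\times r$ determinant formed from $y_0,\dots,y_s$ and $F$ does not depend on the choice of the $y_j$.
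\end{enumerate}
\end{lemma}

Since $F$ contains a basis, the signs in (b) determine which subfamilies are independent, and also the signs of the coefficients in each minimal dependence. Since $\nu\in F$, the same is true of the projections.

\begin{proof}
If $\pi v_i=0$, then $|b(v_i)|=|v_i|\ge1$. So this happens for at most $a\le N/4$ indices. On the span of the $\pi v_i$, use the norm with unit ball $\pi K$, and let $\tau_i$ be the norm of $\pi v_i$. The dual norm of a functional $f$ is $\sum_i|f(\pi v_i)|$. Expanding in an Auerbach basis therefore gives $1\le\sum\tau_i\le r$. For $\tau_i>0$ put $u_i=\pi v_i/\tau_i$, and let $\mathbb P$ be the distribution on indices proportional to $\tau_i$.

If $f$ has dual norm 1, then $\sum\tau_i\max(f(u_i),0)=1/2$, because $\sum v_i=0$. The indices with $f(u_i)<1/(4r)$ contribute at most $1/4$ to this sum. Hence $\mathbb P\big(f(u_i)\ge1/(4r)\big)\ge1/(4r)$. Apply this to a $1/(8r)$-net of the dual unit sphere. It follows that a $\mathbb P$-sample of $O(1)$ vectors $u_i$ has convex hull containing $\pi K/(8r)$, with probability at least $1/2$.

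An independent uniform index $i_0$ satisfies $0<\tau_{i_0}\le2r/N$ with probability at least $1/4$. Put $\lambda=N/(16r^2)$. When both events occur, $-\lambda\pi v_{i_0}$ lies in the convex hull of the sample. Take a basic nonnegative representation of it that minimizes the sum of the coefficients. This gives sample indices $i_1,\dots,i_s$ such that
\begin{equation}\label{eq:circuit}
\lambda\pi v_{i_0}+\sum_{j=1}^s\lambda_ju_{i_j}=0,\qquad 0<\lambda_j\le1,\qquad u_{i_1},\dots,u_{i_s}\text{ independent.}
\end{equation}
Now take a union bound over subsets of the sample and over sign patterns. For some $s$, with probability $\Omega(1)$, a uniform $i_0$ and independent $i_1,\dots,i_s\sim\mathbb P$ satisfy \eqref{eq:circuit} and give one fixed pattern of signs to the determinants formed from $v_{i_0},\dots,v_{i_s}$ and $F$.

By Cramer's rule, this condition on the points $(v_i,\tau_i)$ is semi-algebraic of bounded complexity. Theorem~\ref{thm:density} gives sets $X_0,\dots,X_s$, each of measure at least $\delta=\Omega(1)$, all of whose transversals satisfy it. The sets are disjoint because \eqref{eq:circuit} excludes repeated indices. Multilinearity gives (b).

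Finally, average \eqref{eq:circuit} over the conditional distributions on the sets $X_j$. For $i\in X_0$, the vector $\pi v_i$ receives the coefficient $\lambda/|X_0|\le1/\delta$. For $i\in X_j$ with $j\ge1$, it receives a positive coefficient of at most $1/\sum_{i'\in X_j}\tau_{i'}\le1/\delta$. Multiplying by $\delta$ gives the weights, with $N_0=\delta\lambda$ and $\sum\pi\sigma_j=0$. The independence in (a) follows from (b).
\end{proof}

The exponent $\alpha_k$ comes from the repeated squaring in the next proof.

\begin{prop}\label{prop:thin}
Let $0<\ep<1$, and let $B$ be sufficiently large in terms of $k$ and $\ep$. Suppose that $a<2n/\ep$ and that $M/n^{\alpha_k}$ is sufficiently large in terms of $k$ and $B$. Then, possibly after replacing $\nu$ by $-\nu$:
\begin{enumerate}
\item[(i)] $a\ge B$;
\item[(ii)] $\pi K$ contains the Euclidean ball of radius $BA$ in $\nu^\perp$;
\item[(iii)] every segment $S$ has $b(v(S))<\ep^2a$.
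\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa=\ep^2a/(4n)$, and fix an orthonormal basis $g_1,\dots,g_\rho$ of $\nu^\perp$. Let $F$ consist of $\nu$, the standard basis, and the vectors $(\kappa/r)\nu\pm g_l$. Replacing $\nu$ by $-\nu$ changes this list only by signs and order.

By Lemma~\ref{lem:tail}, we may assume that $N$ is as large a multiple of $A^{2-2^{1-\rho}}$ as we wish. Since $\rho\ge2$, we have $N\ge4a$, and Lemma~\ref{lem:same} applies with
\[
N_0\ge2rB\,A^{2-2^{1-\rho}}.
\]
Relabel so that $N_1\ge\dots\ge N_s$, and put $m_j=A\sqrt{N_j}$. Then $|\sigma_j|\le m_j$ by Lemma~\ref{lem:tail}. Write $\sum_{j=0}^s\sigma_j=\beta\nu$, and note that $|\beta|\le\sum_j|b(\sigma_j)|\le a$.

\medskip\noindent\emph{Step 1: all groups are large.} For $1\le j\le s+1$ define
\[
\Delta_j=\frac{N_0N_1\cdots N_{j-1}}{m_1\cdots m_{j-1}}.
\]
Suppose that $\sigma_0,\dots,\sigma_{j-1}$ are independent, so that one of their $j\times j$ minors is nonzero. By (b), the same minor of every transversal of $X_0,\dots,X_{j-1}$ is a nonzero integer of the same sign. Expanding multilinearly gives
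\begin{equation}\label{eq:wedge}
N_0\cdots N_{j-1}\le|\sigma_0\wedge\dots\wedge\sigma_{j-1}|.
\end{equation}
By (a), this applies for all $j\le s$. Substituting $\sigma_0=\beta\nu-\sum_{l\ge1}\sigma_l$ yields $\Delta_j\le a+rm_j$. So if $\Delta_j\ge2a$, then $m_j\ge\Delta_j/(2r)$ and
\[
\Delta_{j+1}=\frac{\Delta_jm_j}{A^2}\ge\frac{\Delta_j^2}{2rA^2}.
\]
Starting from $\Delta_1=N_0$, induction gives
\begin{equation}\label{eq:Delta}
\Delta_j\ge2rB\,A^{2-2^{j-\rho}}\qquad(1\le j\le s+1).
\end{equation}
The induction can continue because, for $j\le\rho$, the right side is at least $2rBA\ge4a$. In particular, $m_j\ge BA$ and $N_j\ge B^2$ for $1\le j\le s$, and $\Delta_{s+1}\ge2rB$.

\medskip\noindent\emph{Step 2: many sums in a small region.} Let $P=\sum_{j=1}^s[-\pi\sigma_j,\pi\sigma_j]$, and let $\|\cdot\|_P$ be the corresponding norm on its span. Each of $\pi\sigma_0,\dots,\pi\sigma_s$ has norm 1. For $i\in X_j$, properties (a) and (b) give
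\[
\pi v_i=-\sum_{l\ne j}\lambda_{il}\,\pi\sigma_l\qquad\text{with }\lambda_{il}>0.
\]
Summing with weights shows that $\sum_{i\in X_j}w_i\lambda_{il}=1$ for each $l\neq j$. Hence $\sum_{i\in X_j}w_i\|\pi v_i\|_P\le s$.

Let $i^*$ be any index. From $X_j\setminus\{i^*\}$, which has weight at least $N_j/2$, list the $\lfloor N_j/2\rfloor$ indices with the smallest $\|\pi v_i\|_P$. Their norms add up to at most $s$. A \emph{selection} consists of an initial part, possibly empty, of each of these $s+1$ lists. There are at least $\prod_{j=0}^s(N_j/2)$ selections. The total voltage $y$ of a selection satisfies
\begin{equation}\label{eq:region}
\pi y\in r^2P,\qquad|b(y)|\le a.
\end{equation}
The voltages of two selections differ by $\sum_j\chi_jy_j$, where $\chi_j\in\{0,\pm1\}$ and $y_j$ is the sum of a nonempty set of vectors from list $j$. Some cycle of $X_0$ other than $C_{i^*}$ is in no list.

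\medskip\noindent\emph{Step 3: $\beta\ne0$.} Suppose $\beta=0$. By (b), all the vectors $v_i$ in our groups lie in the span of $\sigma_1,\dots,\sigma_s$, on which $\pi$ is injective. So all selections have voltage in $r^2\sum_{j\ge1}[-\sigma_j,\sigma_j]$. This $s$-dimensional parallelepiped has $O(m_1\cdots m_s)$ lattice points, since lattice points are at distance at least 1 from each other. As $\Delta_{s+1}\ge2rB$, two different selections have the same voltage.

By (b), the only linear dependence among $y_0,\dots,y_s$, up to scaling, has all coefficients positive. So all the $\chi_j$ are equal and nonzero. This gives a nonempty proper subfamily of the $v_i$ with sum zero, a contradiction.

\medskip\noindent\emph{Step 4: proof of (i) and (ii).} Choose the sign of $\nu$ so that $\beta<0$. The vectors $\sigma_0,\dots,\sigma_s$ are now independent, so \eqref{eq:wedge} gives $\Delta_{s+1}\le|\beta|\le a$. By \eqref{eq:Delta}, this forces $s=\rho$ and $a\ge B$.

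Let $m'=m_1\cdots m_{\rho-1}$, the largest product of $\rho-1$ of the numbers $m_1,\dots,m_\rho$. Inequality \eqref{eq:wedge} with $j=\rho$ gives $|\sigma_1\wedge\dots\wedge\sigma_\rho|\ge(\Delta_\rho-a)m'$. Writing $\sigma_j=\pi\sigma_j+b(\sigma_j)\nu$ and expanding, we obtain
\[
|\pi\sigma_1\wedge\dots\wedge\pi\sigma_\rho|\ge(\Delta_\rho-2a)m'\ge BA\,m'.
\]
So each of $\pi\sigma_1,\dots,\pi\sigma_\rho$ is at distance at least $BA$ from the span of the others. Thus $P$ contains the ball of radius $BA$. Since $P\subseteq\pi K$, this proves (ii).

\medskip\noindent\emph{Step 5: proof of (iii).} We first show that
\begin{equation}\label{eq:cone}
y\ne0,\quad b(y)\ge\kappa|y|\quad\Longrightarrow\quad y=-\sum_{j=0}^\rho\lambda_jy_j\ \text{ with all }\lambda_j>0,
\end{equation}
for any $y_0,\dots,y_\rho$ as in (b). Such a $y$ is a nonnegative combination of the vectors $(\kappa/r)\nu\pm g_l$, which belong to $F$. By (b), it is enough to check the conclusion when $y$ is one of these vectors and $y_j=\sigma_j$.

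Write $\pi y=\sum_{j\ge1}\theta_j\pi\sigma_j$ with $|\theta_j|\le1/(BA)$, and put $\theta_0=0$. Then $y=\sum\theta_j\sigma_j+t\nu$ with $t\ge\kappa/r-a/(BA)>0$. Since $\nu=-\sum\sigma_j/|\beta|$, we get
\[
\lambda_j=\frac t{|\beta|}-\theta_j\ge\frac{\kappa}{ra}-\frac2{BA}=\frac{\ep^2}{4rn}-\frac2{7Bn}>0.
\]
This proves \eqref{eq:cone}.

Now suppose that a segment $S$ of $C_{i^*}$ has $b(v(S))\ge\ep^2a$. Let $S_t$ consist of its first $t$ arcs. After shortening $S$, we may assume that $b(v(S_t))\le a+1$ for all $t$. The function $b(v(S_t))-\kappa t$ starts at $0$, increases by at most 1 per arc, and ends at a value of at least $\ep^2a/2$. So it reaches a new strict maximum at least $\ep^2a/2$ times.

Keep at least $\ep^2a/(4k)$ of these times, chosen so that the corresponding $S_t$ all end at nodes of one type. For two kept times $t<t'$, the vector $y=v(S_{t'}\setminus S_t)$ satisfies $b(y)>\kappa(t'-t)\ge\kappa|y|$.

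Consider all sums of $v(S_t)$, for a kept time $t$, and the voltage of a selection. By \eqref{eq:region}, these sums project into $(r^2+1)P$ and satisfy $|b|\le2a+1$. That region contains $O(a\,m_1\cdots m_\rho)$ lattice points. The number of choices divided by the number of lattice points is therefore $\Omega(\ep^2\Delta_{\rho+1})$, which exceeds 1 for large $B$. So two different choices have the same sum.

Their times differ, because $y_0,\dots,y_\rho$ are independent. If the times are $t<t'$, then $y+\sum\chi_jy_j=0$, and \eqref{eq:cone} shows that every $\chi_j$ equals $1$. Hence $S_{t'}\setminus S_t$, together with some whole cycles other than $C_{i^*}$, has voltage zero. This set has at most one defect, contains a cycle, and is disjoint from another cycle. It is a splitting set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\Lambda,I,q$ from Proposition~\ref{prop:absorb}, and put $J=2kI$. Choose $\ep$ small in terms of these constants, then $B$ large, and suppose that $M/n^{\alpha_k}$ is large enough for Proposition~\ref{prop:thin}. Either $a\ge2n/\ep$ or that proposition applies. In both situations $a>0$, so $K$ is the unit ball of a norm $\|\cdot\|$, and $\|\nu\|\le1/a$. We find a splitting set in each of three cases.

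\medskip\noindent\emph{Case 1: $a\ge2n/\ep$.} Every segment has voltage of norm at most $2n/a\le\ep$. Since $\sum v_i=0$, we have $\sum_i[0,v_i]=K/2$. Proposition~\ref{prop:absorb}, with $\cT=[N]$, $\eta=\ep$ and $y=0$, gives a splitting set.

\medskip
In the remaining cases, (i)--(iii) of Proposition~\ref{prop:thin} hold. By (ii), a vector of length $BA$ in $\nu^\perp$ differs from a point of $K$ by a multiple $t\nu$ with $|t|\le a$. So it has norm at most 2. For large $B$, every segment $S$ therefore satisfies
\begin{equation}\label{eq:hor}
\|\pi v(S)\|\le2/B\le\ep^4.
\end{equation}
If $S\subseteq C_i$, then (iii), applied to $S$ and to $C_i\setminus S$, gives $b(v_i)-\ep^2a\le b(v(S))\le\ep^2a$. Hence
\begin{equation}\label{eq:seg}
\|v(S)\|\le\frac{\max(-b(v_i),0)}a+2\ep^2.
\end{equation}

\noindent\emph{Case 2: $b(v_i)\ge-\ep a$ for all $i$.} By \eqref{eq:seg}, the argument of Case 1 works with $\eta=3\ep$.

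\medskip\noindent\emph{Case 3: $b(v_{i^*})<-\ep a$ for some $i^*$.} Let $\cH=\{i:b(v_i)<-\ep^2a\}$, and let $\cT=[N]\setminus\cH$. By \eqref{eq:seg}, the segments of cycles in $\cT$ have voltage of norm at most $\eta=3\ep^2$. Put
\[
h=-\sum_{i\in\cH}b(v_i)\in[\ep a,a/2],\qquad v_\cT=\sum_{i\in\cT}v_i,\qquad K_\cT=\sum_{i\in\cT}[-v_i,v_i].
\]
Since $|\cH|\le\ep^{-2}$, inequality \eqref{eq:hor} gives $\sum_{i\in\cH}\|\pi v_i\|\le\ep^2$. Consequently $\|v_\cT-h\nu\|\le\ep^2$, and
\[
K\subseteq K_\cT+[-h\nu,h\nu]+\ep^2K\subseteq2K_\cT+2\ep^2K.
\]
Thus $K/3\subseteq K_\cT$. For every $\theta\in[0,1]$ it follows that
\begin{equation}\label{eq:margin}
\theta v_\cT+\tfrac13\min(\theta,1-\theta)K\subseteq Z:=\sum_{i\in\cT}[0,v_i].
\end{equation}
Taking $\theta=1/2$ shows that Proposition~\ref{prop:absorb} applies. Let $\Gamma$ be the lattice it provides.

Walk once around $C_{i^*}$ from any node. For $j=0,\dots,J$, mark the first time at which the accumulated voltage has $b\le-j\ep a/(2J)$. Each arc changes $b$ by at most 1, and $a\ge B$ is large, so these times are distinct. There are $J+1>2kI$ of them. Hence at two of them the nodes have the same type and the accumulated voltages are congruent modulo $\Gamma$.

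The segment $S$ between these two times has $v(S)\in\Gamma$ and $\ep a/(4J)\le-b(v(S))\le3\ep a/4$. So $-b(v(S))=\theta h$ for some $\theta\in[\ep/(2J),3/4]$. The point $y=-v(S)$ satisfies $\|y-\theta v_\cT\|\le2\ep^2$. For small $\ep$ we have
\[
\frac{\ep}{6J}-2\ep^2\ge3\Lambda\ep^2,
\]
and so \eqref{eq:margin} gives $y+\Lambda\eta K\subseteq Z$.

The segment $S$ is descending or ascending, with one defect. Proposition~\ref{prop:absorb} gives a set $x$ of the same kind with voltage $y$. It is disjoint from $S$, because $i^*\notin\cT$. Then $x\cup S$ has voltage zero and at most $q+1$ defects, and both it and its complement have at least $4(q+1)$ arcs. So it is a splitting set.

\medskip
Every case contradicts our assumption. By Lemma~\ref{lem:repair}, any two graphs of a simple fiber whose distance exceeds a suitable multiple of $n^{\alpha_k}$ admit a graph of the fiber that is closer to both. Induction on the distance completes the proof.
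\end{proof}

\begin{rmk}
These results describe the worst simple fiber. They do not address typical fibers or mixing times. The constants depend on $k$, and I have not tried to optimize them, so the following remains open.
\end{rmk}

\begin{question}
What is the order of $\mu_k(n)$ when $k$ grows with $n$? In particular, is $\max_k\mu_k(n)=\Theta(n^2)$?
\end{question}

\end{document}
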